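\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\VAR}{\mathsf{Var}}

\title{A Short Proof of the Gaussian Approximation\\ for Lossless Data Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontoyiannis and Verd\'u determined the best rate of lossless compression of a memoryless source at blocklength $n$ to within explicit $O(1/n)$ terms. This paper gives a short proof of their theorem. The number of strings that a code must accommodate is written as the area under a monotone step function. The Berry--Esseen bound, applied once, controls that function pointwise from both sides, so achievability and converse follow from the same change of variables. The achievability constant is slightly improved, and the converse is obtained exactly as originally stated. For ergodic Markov sources the same argument gives upper and lower bounds that agree in the third-order term.
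\end{abstract}

\section{The Fundamental Limit}

\subsection{Optimum codes and counting}

Let $X^n$ be a random string over a finite alphabet $\mathcal A$. A compressor is an injective map $\mathsf f_n\colon\mathcal A^n\to\{0,1\}^*$, where the empty string is allowed as a codeword. Write $\ell(\cdot)$ for length. For $0<\epsilon<1$ we consider two quantities:
\begin{enumerate}
\item $R^*(n,\epsilon)$: the least $R$ for which some compressor has $\Prob[\ell(\mathsf f_n(X^n))>nR]\le\epsilon$.
\item $M(n,\epsilon)$: the least size of a subset of $\mathcal A^n$ with probability at least $1-\epsilon$.
\end{enumerate}
There are $2^{k+1}-1$ binary strings of length at most $k$. Hence $nR^*(n,\epsilon)$ is the least integer $k$ with $2^{k+1}>M(n,\epsilon)$, that is,
\begin{equation}\label{eq:floor}
nR^*(n,\epsilon)=\lfloor\log M(n,\epsilon)\rfloor .
\end{equation}
A prefix constraint costs at most one bit: give the $M(n,\epsilon)$ likeliest strings distinct words of length $k+1$, and use a spare word of that length as a prefix for all other strings. So every bound below also applies to prefix codes, with one bit added to the upper bounds.

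Throughout, $\log=\log_2$ and $\imath_X(x)=\log(1/P_X(x))$. The standard normal density, distribution function and tail are $\phi$, $\Phi$ and $Q=1-\Phi$.

\subsection{Existing results and proofs}

For a memoryless source with marginal $P_X$, let
\[
H=\E[\imath_X(X)],\qquad \sigma^2=\VAR(\imath_X(X)),\qquad \mu_3=\E|\imath_X(X)-H|^3 .
\]
The main theorem of Kontoyiannis and Verd\'u \cite[Theorems 16 and 17]{KV} gives explicit finite-$n$ bounds on the remainder in the following expansion, which goes back to Strassen \cite{Strassen}.

\begin{quote}
{\em Gaussian approximation}: If $\sigma>0$, then
\begin{equation}\label{eq:main}
nR^*(n,\epsilon)=nH+\sigma\sqrt n\,Q^{-1}(\epsilon)-\tfrac12\log n+O(1).
\end{equation}
\end{quote}

The proofs known to us all rest on the Berry--Esseen bound. That bound concerns probabilities, and the work lies in passing from probabilities to the number of strings.

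The usual route treats the two directions separately. For achievability, one locates a threshold for $\imath_{X^n}$ by normal approximation and expresses the number of strings below it as a truncated exponential moment. A second normal approximation then estimates this moment. It is carried out by Stieltjes integration by parts against a Gaussian surrogate in \cite{KV}, and by summing over slices in \cite[Lemma 47]{PPV}; see also \cite{Tan,LK}, and \cite{CEK} for a version based on random coding. The converse uses a separate one-shot inequality and another normal approximation.

The closest earlier work is that of Elkayam and Feder \cite{EF}. They show that the optimal error of a binary hypothesis test lies between two shifted Gaussian error curves, and they note the relevance to source coding. The comparison with the function $G$ in Theorem~\ref{thm:oneshot} is the counting-measure form of their result. They derive it from two variational formulas, the first obtained from the Neyman--Pearson test and the second from an integral representation of the first. They do not work out the finite-$n$ constants for codes.

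\subsection{Outline}

We index the strings by cumulative probability instead of by information. Each string then contributes a rectangle of area one, and the Berry--Esseen error becomes a horizontal shift of the integrand. No threshold, exponential-moment lemma, separate one-shot converse or variational formula is needed. The area formula itself is classical: it is the quantile representation \cite{Gastwirth} of the unnormalized Lorenz curve of $1/P_X(X)$. Our contribution is the proof built on it.

Section~\ref{s:general} contains this argument, for an arbitrary source. Section~\ref{s:iid} specializes it to obtain the explicit bounds of \cite{KV}, and Section~\ref{s:markov} proves \eqref{eq:main} for Markov sources. The only results quoted without proof are the classical Berry--Esseen bounds for independent variables and for Markov chains, both of which are also inputs to \cite{KV}.

\section{Non-asymptotic Bounds for a General Source}\label{s:general}

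Let $X$ be a discrete random variable, and let $M$ be the least size of a set with probability at least $1-\epsilon$. Suppose that $m\in\mathbb R$ and $s,\delta>0$ satisfy
\begin{equation}\label{eq:hyp}
\big|\Prob[\imath_X(X)\le m+st]-\Phi(t)\big|\le\delta\qquad\text{for all }t\in\mathbb R,
\end{equation}
and define
\[
G(x)=\int_{-\infty}^x 2^{m+st}\phi(t)\,dt .
\]

\begin{theorem}\label{thm:oneshot}
Under \eqref{eq:hyp}:
\begin{itemize}
\item[(i)] If $\delta<\epsilon$ and $x=Q^{-1}(\epsilon-\delta)$, then
\begin{equation}\label{eq:up}
M\le G(x)+1\le 2^{m+sx}\Big(\frac{\log e}{s\sqrt{2\pi}}+2\delta\Big).
\end{equation}
\item[(ii)] If $\eta>0$ and $\epsilon+\delta+\eta<1$, then
\begin{equation}\label{eq:low}
M\ge G\big(Q^{-1}(\epsilon+\delta)\big)\ge\eta\,2^{m+sQ^{-1}(\epsilon+\delta+\eta)} .
\end{equation}
\end{itemize}
\end{theorem}

\begin{IEEEproof}
List the positive masses of $X$ as $p_1\ge p_2\ge\cdots$, and put $F_i=p_1+\cdots+p_i$, $F_0=0$. Define $z_i$ by $1/p_i=2^{m+sz_i}$, and let $z(v)=z_i$ for $F_{i-1}<v\le F_i$. Over this interval, the region under $2^{m+sz(v)}$ has width $p_i$ and height $1/p_i$, hence area one. Since $F_{M-1}<1-\epsilon\le F_M$,
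\begin{equation}\label{eq:area}
M=\lceil I\rceil,\qquad\text{where}\quad I=\int_0^{1-\epsilon}2^{m+sz(v)}\,dv .
\end{equation}
Because the masses are ordered, \eqref{eq:hyp} and its left limit at $t=z_i$ give
\[
\Phi(z_i)-\delta\le\Prob[P_X(X)>p_i]\le F_{i-1}<F_i\le\Prob[P_X(X)\ge p_i]\le\Phi(z_i)+\delta .
\]
Therefore
\begin{equation}\label{eq:shift}
|\Phi(z(v))-v|\le\delta\quad\text{for all }0<v<1,\qquad\text{and}\qquad p_i\le2\delta\quad\text{for all }i.
\end{equation}

(i) For $v\le1-\epsilon$ we have $z(v)\le\Phi^{-1}(v+\delta)\le x$. Substituting $v=\Phi(t)-\delta$ in \eqref{eq:area} and then using $\phi\le1/\sqrt{2\pi}$,
\[
I\le G(x)\le2^{m+sx}\,\frac{\log e}{s\sqrt{2\pi}} .
\]
Rounding $I$ up adds less than $1$, and $1=p_M2^{m+sz(1-\epsilon)}\le2\delta\,2^{m+sx}$.

(ii) For $v>\delta$ we have $z(v)\ge\Phi^{-1}(v-\delta)$. Substituting $v=\Phi(t)+\delta$ gives $I\ge G(Q^{-1}(\epsilon+\delta))$. In the integral defining $G$, keep only the range $t\ge Q^{-1}(\epsilon+\delta+\eta)$, which has Gaussian measure $\eta$.
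\end{IEEEproof}

\medskip

When $s$ is of order $\sqrt n$ and $\delta,\eta$ are of order $1/\sqrt n$, both bounds equal $2^{m+sQ^{-1}(\epsilon)}/\sqrt n$ up to constant factors. This already gives \eqref{eq:main}; it remains to identify the constants.

\section{Gaussian Approximation for Memoryless Sources}\label{s:iid}

We use the Berry--Esseen bound in the following form \cite{KS}: if $Z_1,Z_2,\ldots$ are independent and identically distributed with mean $0$ and variance $1$, then for all $n\ge1$ and all $t$,
\[
\big|\Prob[Z_1+\cdots+Z_n\le t\sqrt n\,]-\Phi(t)\big|\le\frac{\E|Z_1|^3}{2\sqrt n}.
\]
For a memoryless source with $\sigma>0$, it says that $X^n$ satisfies \eqref{eq:hyp} with
\[
m=nH,\qquad s=\sigma\sqrt n,\qquad\delta=\frac{\mu_3}{2\sigma^3\sqrt n}.
\]
We keep this notation throughout the section, and write $M=M(n,\epsilon)$ and $\lambda=Q^{-1}(\epsilon)$.

\subsection{Achievability bound}

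\begin{theorem}\label{thm:ach}
For $0<\epsilon\le\frac12$ and every $n$ such that $\delta<\epsilon$,
\begin{equation}\label{eq:ach}
nR^*(n,\epsilon)\le nH+\sigma\sqrt n\,\lambda-\tfrac12\log n
+\log\Big(\frac{\log e}{\sqrt{2\pi\sigma^2}}+\frac{\mu_3}{\sigma^3}\Big)
+\frac{\mu_3}{2\sigma^2\phi(Q^{-1}(\epsilon-\delta))}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $x=Q^{-1}(\epsilon-\delta)$. As $0\le\lambda\le x$, we have $\delta=\int_\lambda^x\phi\ge(x-\lambda)\phi(x)$, so $x\le\lambda+\delta/\phi(x)$. Insert this in \eqref{eq:up} and use \eqref{eq:floor}.
\end{IEEEproof}

\medskip
\noindent{\em Remarks.}
\begin{enumerate}
\item Theorem 16 of \cite{KV} is \eqref{eq:ach} with the last term replaced by $\mu_3/[\sigma^2\phi(Q^{-1}(\epsilon-2\delta))]$, which is at least twice as large. It is stated there for all $n$, but that term is defined only when $2\delta<\epsilon$, as pointed out in \cite{CEK}. Thus Theorem~\ref{thm:ach} contains it.
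\item A remainder bound valid for all $n\ge1$ follows. Let $n_1=(\mu_3/(\epsilon\sigma^3))^2$. For $n\ge n_1$, replace $\delta$ by $\epsilon/2$ in \eqref{eq:ach}. For $n<n_1$, the trivial bound $R^*\le\log|\mathcal A|$ shows that the remainder in \eqref{eq:main} is at most $n_1\log|\mathcal A|+\frac12\log n_1$.
\end{enumerate}

\subsection{Converse bound}

The next statement is Theorem 17 of \cite{KV}, with the same constant and the same range of $n$.

\begin{theorem}\label{thm:conv}
For $0<\epsilon<\frac12$ and every
\begin{equation}\label{eq:n0}
n>\frac14\Big(1+\frac{\mu_3}{2\sigma^3}\Big)^2\frac1{(\lambda\phi(\lambda))^2},
\end{equation}
we have $nR^*(n,\epsilon)\ge K$, where
\[
K=nH+\sigma\sqrt n\,\lambda-\tfrac12\log n-\frac{\mu_3/2+\sigma^3}{\sigma^2\phi(\lambda)} .
\]
\end{theorem}

The proof in \cite{KV} applies a one-shot bound for integer lengths at the real number $K$, so as written it yields $nR^*(n,\epsilon)\ge\lfloor K\rfloor$. Step 1 below reaches that conclusion directly from \eqref{eq:low}. Step 2, which has no counterpart in \cite{KV}, is needed only to recover the last fraction of a bit.

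\medskip

\begin{IEEEproof}
{\em Step 1: the bound up to rounding.} Put
\[
\eta=\frac1{\sqrt n},\qquad c=\lambda-\frac{\delta+\eta}{\phi(\lambda)} .
\]
Then $2^K=\eta\,2^{m+sc}$, and \eqref{eq:n0} says exactly that $|c|<\lambda$. Since $\phi\ge\phi(\lambda)$ on $[-\lambda,\lambda]$,
\begin{equation}\label{eq:tangent}
Q(t)\ge\epsilon+(\lambda-t)\phi(\lambda)\qquad\text{for }|t|\le\lambda .
\end{equation}
At $t=c$ this reads $Q(c)\ge\epsilon+\delta+\eta$. So \eqref{eq:low} applies and gives $M\ge2^K$, whence $nR^*(n,\epsilon)\ge\lfloor K\rfloor$.

\smallskip
{\em Step 2: removing the rounding.} By \eqref{eq:floor}, it suffices to gain a factor of two, that is, to show $M\ge2\eta\,2^{m+sc}$. We do so with Jensen's inequality. Let $b=\eta/\phi(\lambda)$. Since $\mu_3\ge\sigma^3$, we have $\delta\ge\eta/2$, and so
\begin{equation}\label{eq:b}
b\le\tfrac23(\lambda-c)\le\tfrac43\lambda .
\end{equation}

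Suppose first that $c\ge-\frac23$. By \eqref{eq:tangent}, $Q(c+b)\ge\epsilon+\delta$, so \eqref{eq:low} gives $M\ge G(c+b)$. Let $V$ have density $2v$ on $(0,1)$, and set $T=c+b(3V-2)$. Then $T\le c+b$, the density of $T$ evaluated at $T$ is $2V/(3b)$, and
\[
\E[T]=c,\qquad\E[T^2]=c^2+\tfrac12b^2,\qquad\E[\ln(2V)]=\ln2-\tfrac12 .
\]
The inequality $\E[W]\ge e^{\E[\ln W]}$ now yields
\[
M\ge\E\Big[2^{m+sT}\phi(T)\,\frac{3b}{2V}\Big]
\ge2\eta\,2^{m+sc}\cdot\tfrac34\,e^{\frac12+\frac12(\lambda^2-c^2)-\frac14b^2}.
\]
The quantity $(\lambda-c)^2$ is at most $\lambda^2-c^2$ if $c\ge0$, and at most $2(\lambda^2-c^2)+4c^2$ if $c<0$. In either case \eqref{eq:b} gives
\[
\tfrac14b^2\le\tfrac19(\lambda-c)^2\le\tfrac29(\lambda^2-c^2)+\tfrac{16}{81}<\tfrac12(\lambda^2-c^2)+\tfrac15 .
\]
As $\frac34e^{3/10}>1$, the claim follows.

Suppose instead that $c<-\frac23$. Then $\lambda>\frac23$, so $\epsilon<Q(\frac23)<0.3$. Also, \eqref{eq:b} gives $\eta\le\frac43\lambda\phi(\lambda)\le\frac43\phi(1)<\frac13$. Thus $u=1-\epsilon$ exceeds $2\eta$. For $v$ uniform on $(0,1)$, the variable $z(v)$ in \eqref{eq:area} has the law of $(\imath_{X^n}(X^n)-m)/s$, with mean $0$ and variance $1$. By the Cauchy--Schwarz inequality,
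\[
\frac1u\int_0^uz(v)\,dv=\frac1u\int_0^1z(v)\big(\mathbb I\{v\le u\}-u\big)\,dv
\ge-\sqrt{\frac\epsilon u}>-\sqrt{\frac37}>-\frac23>c .
\]
Jensen's inequality in \eqref{eq:area} then gives $M\ge u\,2^{m+sc}\ge2\eta\,2^{m+sc}$.
\end{IEEEproof}

\section{Gaussian Approximation for Markov Sources}\label{s:markov}

Theorem~\ref{thm:oneshot} makes no use of independence, so for sources with memory we only have to verify \eqref{eq:hyp}. For this we quote Nagaev's Berry--Esseen bound \cite[Theorem 1]{Nagaev} in its finite-state form.

Let $\{Y_j\}$ be an irreducible, aperiodic chain on a finite set, with any initial distribution. Let $g$ be a real function with stationary mean $\mu$, and put $S_n=\sum_{j=1}^ng(Y_j)$. If the asymptotic variance $\Sigma^2=\lim_n\VAR(S_n)/n$ is positive, then there is a finite $A$ such that, for all $n\geq1$ and all $t$,
\begin{equation}\label{eq:nagaev}
\big|\Prob[S_n\le n\mu+t\Sigma\sqrt n\,]-\Phi(t)\big|\le\frac A{\sqrt n}.
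\end{equation}

\begin{theorem}\label{thm:markov}
Let $\{X_n\}$ be an irreducible, aperiodic Markov source of order $d$ on $\mathcal A$, not necessarily stationary. Let $H$ be its entropy rate, and suppose that its varentropy rate $\sigma^2=\lim_n\VAR(\imath_{X^n}(X^n))/n$ is positive. Then \eqref{eq:main} holds for every $0<\epsilon<1$.
\end{theorem}

\begin{IEEEproof}
The blocks $Y_j=(X_j,\ldots,X_{j+d})$ form an irreducible, aperiodic chain on the set of allowed transitions. Let $g(x^{d+1})$ be minus the logarithm of the transition probability from $x^d$ to $x_{d+1}$; its stationary mean is $H$. For $n\ge d$,
\[
\imath_{X^n}(X^n)=\imath_{X^d}(X^d)+S_{n-d},
\]
so $|\imath_{X^n}(X^n)-S_n|\le B$ almost surely, for some constant $B$. The standard deviations of these two variables therefore differ by at most $B$, and $\Sigma=\sigma$. By \eqref{eq:nagaev} and $\phi\le1/\sqrt{2\pi}$, condition \eqref{eq:hyp} holds with
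\[
m=nH,\qquad s=\sigma\sqrt n,\qquad\delta=\frac1{\sqrt n}\Big(A+\frac B{\sigma\sqrt{2\pi}}\Big).
\]
Apply Theorem~\ref{thm:oneshot} with $\eta=1/\sqrt n$. Since $Q^{-1}$ is Lipschitz near $\epsilon$, the logarithms of both bounds are $nH+\sigma\sqrt n\,Q^{-1}(\epsilon)-\frac12\log n+O(1)$, and \eqref{eq:floor} completes the proof.
\end{IEEEproof}

\medskip

Theorem~\ref{thm:markov} contains Theorems 18 and 19 of \cite{KV}, which assume $\epsilon<\frac12$ and leave a gap of $\frac12\log n$ between the two bounds. That gap can also be closed by combining \eqref{eq:nagaev} with the slicing argument of \cite{PPV}. In the present approach it does not arise.

\end{document}
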